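\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\renewcommand{\themaincorollary}{\Alph{maincorollary}}
\newtheorem{maindefinition}{Definition}
\renewcommand{\themaindefinition}{\Alph{maindefinition}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\dd}{\mathrm{d}}
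\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Grb}{\mathrm{Grb}}
\newcommand{\Fus}{\mathrm{Fus}}
\newcommand{\MFus}{\mathrm{MFus}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\holim}{holim}

\title{Transgression to Loop Spaces in All Degrees\\[1ex]
\Large Higher Gerbes and Commuting Fusion Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that transgression identifies abelian gerbes with connection, of any degree and over any diffeological space, with gerbes of one degree less over the free loop space that have two commuting fusion products and horizontal curvature. For maps from a higher-dimensional sphere we determine exactly when the analogous statement holds. We also classify all fusion bundles with reparameterization-invariant curvature. As a consequence, superficiality of the connection in Waldorf's transgression theorem can be replaced by invariance of the curvature, and we find out precisely when the symmetrizing condition can be omitted.

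\medskip\noindent\textbf{MSC}: Primary 53C08, Secondary 55P35, 58D15
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Transgression turns a gerbe with connection over a manifold $M$ into a principal bundle with connection over the free loop space $LM$ \cite{Gaw88,Bry93,BM94}. Waldorf described the bundles that arise in this way. His theorem \cite[Theorem A]{Wal16} concerns a connected manifold $M$ and an abelian Lie group $A$. It states that $A$-gerbes with connection over $M$, with 2-isomorphic morphisms identified, are equivalent to principal $A$-bundles $P$ with connection over $LM$ that have the following structure and properties.
\begin{enumerate}[(i)]
\item There is an associative, connection-preserving \emph{fusion product}
\[
\lambda\colon P_{\tau_{12}}\otimes P_{\tau_{23}}\to P_{\tau_{13}}.
\]
Here $\gamma_1,\gamma_2,\gamma_3$ are paths with common end points, and $\tau_{ij}$ is the loop that runs along $\gamma_i$ and returns along $\gamma_j$.
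\item The connection is \emph{symmetrizing}: the parallel transport $R$ along the half rotation of loops satisfies $R(\lambda(q\otimes q'))=\lambda(Rq'\otimes Rq)$.
\item The connection is \emph{superficial}: its holonomy around a loop in $LM$, regarded as a torus in $M$, is trivial if the torus has rank at most one, and does not change under homotopies of rank at most two.
\end{enumerate}
The idea of fusion goes back to Stolz and Teichner \cite{ST}. There is an analogous theorem one degree lower \cite{Wal12a}, and there are versions without connections \cite{Wal12b,KM13}.

Less is known in higher degrees. Kottke and Melrose \cite{KM15} recover the cohomology of $M$ with discrete coefficients, in every degree, from \v Cech cochains on $LM$ that satisfy a fusion and a figure-of-eight condition. This is a statement about cohomology groups and involves no connections; they point out the coherence problems that stand in the way of a geometric version. Their bigerbes and multigerbes \cite{KM21} also carry no connections. With connections, the transgression map exists in all degrees \cite{GT01,BB14}, and isomorphism classes of gerbes have been described by various kinds of holonomy maps \cite{MP02,Gaj99,Sca24}. We know of no extension of Waldorf's equivalence to higher gerbes with connection.

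This article gives such an extension. It goes beyond \cite{Wal16} in four respects.
\begin{enumerate}[(1)]
\item The gerbes have arbitrary degree, and the base is an arbitrary diffeological space.
\item Conditions (ii) and (iii) disappear. In their place we have a second fusion product that commutes with the first, and one infinitesimal condition on the curvature.
\item The circle can be replaced by any sphere. The failure of transgression to be an equivalence is then measured by the cohomology of a Postnikov truncation of the base.
\item In the original setting of bundles with a single fusion product, we determine what each of the conditions (ii) and (iii) excludes. It turns out that (iii) can be weakened to the invariance of the curvature under $\Diff^+(S^1)$.
\end{enumerate}

The proofs treat curvature forms and flat gerbes separately, which is made possible by the cochain model of Cheeger--Simons and Hopkins--Singer \cite{CS85,HS05}. For the forms we use a scaling argument. It is related to the way Schreiber and Waldorf \cite{SW11} obtain forms by differentiating smooth functors, but it needs no thin homotopy invariance. For the flat gerbes we use descent along path fibrations, as in \cite{KM15}, and apply it to joins of finite sets. Gluing hemispheres to build higher gerbes appears in \cite{CMW97}, and the idea of encoding coherence by commuting products is taken from \cite{KM21}. In contrast to \cite{Wal16}, we obtain the inverse of transgression from a homological argument and do not give a formula for it.

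\section{Results of this Article}

\subsection{Main Theorem}

Throughout, $A$ is an abelian Lie group, written additively, and all differential forms and tensors take values in its Lie algebra. Let $X$ be a diffeological space. Notions from homotopy theory refer to a Kan replacement $\cX$ of the smooth singular complex of $X$; for manifolds they have their usual meaning.

We write $\Grb^n(X)$ for the Picard $n$-groupoid of \emph{$A$-gerbes of degree $n$ with connection} over $X$. The curvature of such a gerbe is an $(n+1)$-form. In degrees $0,1,2,3$ the objects are smooth maps to $A$, principal bundles, bundle gerbes and 2-gerbes, respectively. The symbol $\h_k$ denotes the truncation to a $k$-groupoid.

Let $X^{S^r}$ be the diffeological space of smooth maps $S^r\to X$, so that $LX=X^{S^1}$. Each of the $r+1$ coordinate equators cuts $S^r$ into two hemispheres, and so gives rise to a notion of fusion. A form on $X^{S^r}$ is called \emph{horizontal} if it vanishes whenever one of its arguments is an infinitesimal reparameterization.

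\begin{maindefinition}
A \emph{multifusion gerbe} of degree $m$ over $X^{S^r}$ is a gerbe of degree $m$ with a connection of horizontal curvature, together with $r+1$ connection-preserving fusion products that are coherently associative and commute coherently with each other.
\end{maindefinition}

The precise meaning is given in Definition \ref{def:mfus}. Multifusion gerbes form a Picard $m$-groupoid $\MFus^m(X^{S^r})$. For $r=m=1$, an object is a bundle with connection over $LX$, with horizontal curvature, and with two fusion products that differ in position by a quarter turn and satisfy an interchange law. In Section \ref{sec:trans} we define, for $1\le r\le n$, a monoidal functor
\[
\T\colon \Grb^n(X)\to\MFus^{n-r}(X^{S^r}),
\]
which is natural in $X$ and is called \emph{transgression}.

\begin{maintheorem}\label{th:A}
For every diffeological space $X$ and every $n\ge1$, transgression is an equivalence of Picard $(n-1)$-groupoids
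\[
\h_{n-1}\Grb^n(X)\simeq\MFus^{n-1}(LX).
\]
\end{maintheorem}

The truncation only removes the group $H^0(X,A)$ of top-degree automorphisms, which an $(n-1)$-groupoid cannot contain. Passing to isomorphism classes we get:

\begin{maincorollary}
For $A=\mathrm U(1)$, a smooth manifold $M$ and all $n\ge1$, the differential cohomology group $\hat H^{n+1}(M,\Z)$ is isomorphic to $\pi_0\MFus^{n-1}(LM)$.
\end{maincorollary}

\subsection{Transgression along Spheres}

Theorem \ref{th:A} is the case $r=1$ of the following result. Let $\cX\to\cX_{<r}$ be the Postnikov truncation that keeps the homotopy groups in degrees less than $r$.

\begin{maintheorem}\label{th:B}
For every diffeological space $X$ and $1\le r\le n$ there is a long exact sequence
\[
\cdots\to H^{n-k}(\cX_{<r},A)\to\pi_k\Grb^n(X)\xrightarrow{\ \T\ }\pi_k\MFus^{n-r}(X^{S^r})\to H^{n-k+1}(\cX_{<r},A)\to\cdots
\]
which ends with
\[
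\pi_0\MFus^{n-r}(X^{S^r})\to H^{n+1}(\cX_{<r},A)\xrightarrow{\ o\ } H^{n+1}(X,A)\big/\exp{\textstyle\int}\,\Omega^{n+1}_{cl}(X).
\]
The maps out of the cohomology of $\cX_{<r}$ are given by pullback. In particular, transgression is an equivalence $\h_{n-r}\Grb^n(X)\simeq\MFus^{n-r}(X^{S^r})$ if and only if $H^j(\cX_{<r},A)=0$ for $r\le j\le n$ and $o$ is injective.
\end{maintheorem}

\begin{maincorollary}
Transgression along $S^r$ is an equivalence for all $n\ge r$ if $X$ is $(r-1)$-connected, and also if $r=2$ and $X$ is connected with free fundamental group.
\end{maincorollary}

For example, over a simply connected space, 2-gerbes with connection are equivalent to bundles with connection over $X^{S^2}$ that have horizontal curvature and three commuting fusion products. The case $r=n=2$ is a variant of the theorem of Mackaay and Picken \cite{MP02} on the holonomy of gerbes over simply connected manifolds.

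\subsection{Application to Fusion Bundles}

Now we keep only the first fusion product on $LX$, the one used in \cite{Wal16}. We still require horizontal curvature, and denote the resulting Picard $m$-groupoid by $\Fus^m(LX)$.

\begin{maintheorem}\label{th:C}
Let $X$ be connected and pointed, and let $n\ge1$. Then transgression embeds $\h_{n-1}\Grb^n(X)$ as a direct factor of $\Fus^{n-1}(LX)$, and for $0\le k\le n-1$ we have
\[
\pi_k\Fus^{n-1}(LX)\cong\pi_k\Grb^n(X)\oplus\widetilde H^{n-k}(\cX\wedge\cX,A).
\]
Thus a single fusion product suffices if and only if $\widetilde H^j(\cX\wedge\cX,A)=0$ for $j\le n$. This holds if $X$ is $c$-connected and $n\le2c+1$.
\end{maintheorem}

For $n=2$ we can say more. Let $\Fus^{inv}(LX)$ be the groupoid of principal $A$-bundles with connection over $LX$ that have a fusion product as in (i) and whose curvature is $\Diff^+(S^1)$-invariant. We do not assume (ii), (iii) or horizontality.

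Two kinds of objects do not come from gerbes. Firstly, a symmetric 2-tensor $g\in\Sym^2(X)$ defines a 1-form
\begin{equation}\label{eq:eta}
\eta_g|_\tau(\xi):=\int_{S^1}g(\tau',\xi)\,\dd t
\end{equation}
on $LX$. We write $\mathbf I_g$ for the trivial fusion bundle with connection $\eta_g$. Secondly, let $H_1:=H_1(X,\Z)$. A bilinear map $b\colon H_1\times H_1\to A$ defines a flat fusion bundle $P_b$, see Section \ref{sec:D}. Over the loops in a class $\beta$, it is the pullback, along the evaluation at the base point of the loop, of the flat bundle over $X$ with holonomy $b(-,\beta)$.

\begin{maintheorem}\label{th:D}
Let $X$ be a connected diffeological space. Then $(\cG,g,b)\mapsto\T\cG\otimes\mathbf I_g\otimes P_b$ is an equivalence
\[
\h_1\Grb^2(X)\times\Sym^2(X)\times\Hom(H_1\otimes H_1,A)\simeq\Fus^{inv}(LX),
\]
where the last two factors are discrete groupoids. The connection on $\T\cG\otimes\mathbf I_g\otimes P_b$
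\begin{enumerate}[(a)]
\item has horizontal curvature if and only if $g=0$;
\item is symmetrizing if and only if $g=0$ and $b=0$;
\item is superficial, for $X$ a manifold, if and only if $g=0$ and $b$ is alternating.
\end{enumerate}
Moreover, over a manifold every superficial connection has invariant curvature.
\end{maintheorem}

\begin{maincorollary}\label{co:C}
Over every connected diffeological space $X$, the groupoid $\h_1\Grb^2(X)$ is equivalent to the groupoid of fusion bundles over $LX$ with a symmetrizing connection of invariant curvature. Over a connected manifold $M$, such a connection is automatically superficial. Conversely, every superficial connection on a fusion bundle over $LM$ is symmetrizing if and only if $\Hom(\Lambda^2H_1,A)=0$.
\end{maincorollary}

So condition (ii) is redundant in Waldorf's theorem if, for instance, $H_1$ is cyclic, while it is indispensable for the 2-torus and $A=\mathrm U(1)$. Neither of our curvature conditions can be dropped, see Remark \ref{re:sharp}.

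\section{Gerbes and Fusion Products}

\subsection{Gerbes with Connection}

Let $\Aff^j:=\{t\in\R^{j+1}\mid\sum t_i=1\}$. The smooth singular complex $\Sing X$ has as $j$-simplices the smooth maps $\Aff^j\to X$. We denote its normalized chains by $C_*(X)$ and put $C^*(X):=\Hom(C_*(X),A)$, with differential $\delta$. A $k$-form $\omega$ with $k\ge1$ defines the cochain
\[
I(\omega)(\sigma):=\exp\int_{\Delta^k}\sigma^*\omega .
\]
By Stokes' Theorem, $\delta I(\omega)=I(\dd\omega)$. The map $I$ is injective, since simplices can be shrunk and the kernel of $\exp$ is discrete.

By the Dold--Kan correspondence we regard a cochain complex in degrees $0,\dots,n$ as a Picard $n$-groupoid with $\pi_k=H^{n-k}$. Quasi-isomorphisms are then monoidal equivalences. We write $\mathrm t_{\le n}$ for the truncation of a complex that keeps the cohomology in degrees at most $n$.

\begin{definition}
Let $\hat C^*_n(X)$ be the complex obtained from $C^*(X)$ by adding the summand $\Omega^{n+1}_{cl}(X)$ in degree $n$, with differential $(h,H)\mapsto\delta h-I(H)$. We put $\Grb^n(X):=\mathrm t_{\le n}\hat C^*_n(X)$.
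\end{definition}

Thus a gerbe is a pair $(h,H)$ with $\delta h=I(H)$; the cochain $h$ is its parallel transport and $H$ is its curvature. The next lemma says that this is the usual notion. Let $\mathcal D_A(n)$ be the Deligne complex $C^\infty(-,A)\to\Omega^1\to\cdots\to\Omega^n$.

\begin{lemma}\label{lem:model}
There is a natural equivalence $\Grb^n(X)\simeq\mathrm t_{\le n}\holim\mathcal D_A(n)(\R^N)$, where the homotopy limit is taken over all plots $\R^N\to X$.
\end{lemma}

\begin{proof}
Regard functions as 0-cochains, apply $I$ to forms of degree less than $n$, and send an $n$-form $\alpha$ to $(I(\alpha),\dd\alpha)$. This is a natural chain map $\mathcal D_A(n)(\R^N)\to\hat C^*_n(\R^N)$, and it is a quasi-isomorphism by the Poincar\'e Lemma.

For a simplex $\Aff^j\to X$, the category of its factorizations through plots has an initial object. Hence $\Sing X$ is the homotopy colimit of the complexes $\Sing\R^N$, and $C^*(X)\simeq\holim C^*(\R^N)$. By the definition of forms, $\Omega^{n+1}_{cl}(X)=\lim\Omega^{n+1}_{cl}(\R^N)$. The five lemma now shows that $\hat C^*_n(X)\to\holim\hat C^*_n(\R^N)$ is an isomorphism on cohomology in degrees at most $n$.
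\end{proof}

For a manifold, the homotopy limit computes Deligne cohomology. Diffeological principal bundles and bundle gerbes with connection form stacks \cite[Section 3]{Wal12a}, \cite[Section 3.1]{Wal16}, so they are determined by their pullbacks to plots. Hence they are the cases $n=1,2$ of the lemma. For $n=1$, the cochain $h$ is, up to sign, the parallel transport of the bundle with respect to an arbitrary choice of a point in each fibre.

\subsection{Multifusion Gerbes}

Fix $r\ge1$ and let $[q]:=\{0,\dots,q\}$. For $p=(p_0,\dots,p_r)$ consider the join
\[
K_p:=[p_0]*\cdots*[p_r]
\]
of discrete sets, an ordered simplicial complex of dimension $r$. Its points are the non-zero vectors $(t_{i,a})_{0\le i\le r,\,a\in[p_i]}$ with non-negative entries, at most one of which is non-zero in each block $i$, taken up to positive scalars. For $\one:=(1,\dots,1)$, the coordinates $t_i:=t_{i,0}-t_{i,1}$ identify $K_\one$ with $S^r=(\R^{r+1}\setminus0)/\R_{>0}$. For $p\ge\one$, every choice of two elements in each block defines a \emph{coordinate sphere} $S^r\subseteq K_p$.

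We say that a map on $S^r$ \emph{sits in direction $i$} if, as a homogeneous map on $\R^{r+1}\setminus0$, it is independent of $t_i$ in a neighborhood of $\{t_i=0\}$. For $p\ge\one$, let $X_p$ be the set of maps $K_p\to X$ whose restriction to every coordinate sphere is smooth and sits in all directions $i$ with $p_i\ge2$. We give it the diffeology induced by these restrictions. Then $X_\one=X^{S^r}$.

If $p_i\ge2$, omitting the element $a\in[p_i]$ defines a smooth map $\partial_{i,a}\colon X_p\to X_{p-e_i}$. We put $\delta_i:=\sum_a(-1)^a\partial_{i,a}^*$. These operators commute and square to zero.

For $r=1$, the space $X_{(1,q)}$ is the space $PX^{[q+1]}$ of \cite{Wal16}, whose points are $q+1$ paths with sitting instants and common end points. The space $X_{(q,1)}$ is the same, turned by a quarter, and $X_{(2,2)}$ consists of maps from the complete bipartite graph $K_{3,3}$ to $X$.

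\begin{definition}
A form $\omega$ on $X^{S^r}$ is called
\begin{enumerate}[(a)]
\item a \emph{fusion form}, if $\delta_r\omega=0$;
\item \emph{invariant}, if it is preserved by all diffeomorphisms of $S^r$ that are isotopic to the identity;
\item \emph{horizontal}, if for every plot $c$ of $X^{S^r}$ and every smooth family $\rho_s$ of diffeomorphisms of $S^r$, the pullback of $\omega$ along $(s,u)\mapsto c(u)\circ\rho_s$ has zero contraction with $\partial_s$.
\end{enumerate}
\end{definition}

By Cartan's formula, closed horizontal forms are invariant.

\begin{definition}\label{def:mfus}
Consider the total complex of the complexes $\Grb^m(X_p)$, $p\ge\one$, with respect to the operators $\delta_i$ and the Koszul sign rule, where the term $p$ is shifted up by $|p|-r-1$. Then $\MFus^m(X^{S^r})$ is the subcomplex of its truncation $\mathrm t_{\le m}$ in which the curvature over $X_\one$ is horizontal. For $r=1$, the complex $\Fus^m(LX)$ is defined in the same way, using only $p=(1,q)$ with $q\ge1$.
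\end{definition}

An object is a gerbe $P$ over $X^{S^r}$ together with trivializations $\lambda_i$ of $\delta_iP$, trivializations of $\delta_i\lambda_i$ and of $\delta_i\lambda_j-\delta_j\lambda_i$, and so on. For $m=1$ the $\lambda_i$ are connection-preserving fusion products, and the remaining data are equations: associativity and the interchange law. In particular, $\Fus^1(LX)$ is the groupoid of bundles with a product as in (i) and horizontal curvature.

We use the following description. Let $F^*$ be the total complex of the $C^*(X_p)$, $p\ge\one$, with the same shifts. Let $Z$ be the group of closed horizontal $(m+1)$-forms on $X^{S^r}$ that are annihilated by all $\delta_i$. Let $\hat F^*$ be obtained from $F^*$ by adding the summand $Z$ in degree $m$, with differential $-I\colon Z\to C^{m+1}(X_\one)$. Comparing cochains of degree less than $m$ and cocycles of degree $m$, we see that
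\begin{equation}\label{eq:Fhat}
\MFus^m(X^{S^r})=\mathrm t_{\le m}\hat F^* .
\end{equation}
The same holds for $\Fus^m(LX)$, with the total complex $F_1^*$ of the $C^*(X_{(1,q)})$ and the closed horizontal fusion forms.

\section{Transgression}\label{sec:trans}

Let $\theta(u):=\mathrm e^{-1/u}$ for $u>0$ and $\theta(u):=0$ otherwise. We parameterize every $j$-simplex of $K_p$ by the map $t\mapsto(\theta(t_0),\dots,\theta(t_j))$ on $\Aff^j$. It is smooth as a map into any coordinate sphere containing the simplex, and it is compatible with faces. So we obtain simplicial maps
\begin{equation}\label{eq:ev}
\ev\colon\Sing X_p\times K_p\to\Sing X
\end{equation}
that are natural in $p$.

The $r$-chains of $K_p$ form the group $\bigotimes_i\Z[p_i]$. Let $z:=\bigotimes_i(v_0-v_1)$ be the fundamental cycle of $K_\one$, where $v_0,v_1$ are the two vertices of a block, and orient $S^r$ accordingly. With the shuffle product we define a chain map
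\[
e\colon C_j(X^{S^r})\to C_{j+r}(X),\qquad e(c):=\ev_*(c\times z).
\]
The identity $(v_1-v_2)-(v_0-v_2)+(v_0-v_1)=0$ shows that $\delta_ie^*=0$ for all $i$. Hence $e^*$ is a chain map $C^*(X)\to F^{*-r}$ with values in the component $p=\one$.

For $H\in\Omega^{k+r}(X)$ with $k\ge1$, let $\tr H\in\Omega^k(X^{S^r})$ be the integral over $S^r$ of the pullback of $H$ along the evaluation map. We choose the sign such that $I(\tr H)=e^*I(H)$. Since $I$ is injective, it follows that $\dd\tr H=\tr\dd H$ and $\delta_i\tr H=0$. The form $\tr H$ is clearly invariant. It is horizontal, because inserting a reparameterization leads to $r+1$ vectors tangent to $S^r$ in the integrand.

\begin{definition}
For $1\le r\le n$ and $m=n-r$, \emph{transgression} is the chain map
\[
\T\colon\hat C^*_n(X)\to\hat F^{*-r},\qquad(h,H)\mapsto(e^*h,\tr H),
\]
as well as its truncation $\Grb^n(X)\to\MFus^{m}(X^{S^r})$.
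\end{definition}

On isomorphism classes of the underlying gerbes, this is the usual transgression of differential characters, see \cite{BB14}. For $n=2$ and $r=1$, the holonomy of $\T\cG$ around a loop in $LX$ is, up to sign, the surface holonomy of $\cG$ around the corresponding torus.

\section{Regression of Forms}\label{sec:forms}

In this section we prove the following.

\begin{proposition}\label{prop:forms}
Let $X$ be a diffeological space.
\begin{enumerate}[(a)]
\item For $k\ge1$, the map $\tr$ is a bijection from $\Omega^{k+r}(X)$ onto the invariant, horizontal fusion $k$-forms on $X^{S^r}$. Closed forms correspond to closed forms.
\item The map $(g,H)\mapsto\dd\eta_g+\tr H$ is a bijection from $\Sym^2(X)\times\Omega^3_{cl}(X)$ onto the closed, invariant fusion 2-forms on $LX$.
\end{enumerate}
\end{proposition}

Tensors on $X$ are compatible families of tensors on plots, and \eqref{eq:eta} is to be read plot by plot. The form $\eta_g$ is invariant by the substitution rule. It is annihilated by $\delta_0$ and $\delta_1$, because the contribution of an arc changes sign when the arc is reversed.

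\subsection{Locality}

Let $M$ be an open subset of a finite-dimensional vector space $V$, and let $\omega$ be a $k$-form on $M^{S^r}$ with $k\ge1$. Pulling back along the affine plots $u\mapsto x+\sum u_i\xi_i$ defines a function $\omega_x(\xi_1,\dots,\xi_k)$, which is multilinear and alternating in $\xi_i\in C^\infty(S^r,V)$.

This function determines $\omega$. Indeed, write a plot near $0$ as $c(u)=c(0)+L(u)+\sum u_iu_jc_{ij}(u)$ with $L$ linear. Then $c$ and $c(0)+L$ are the composites of the plot $(u,w)\mapsto c(0)+L(u)+\sum w_{ij}c_{ij}(u)$ with two maps that have the same 1-jet at $0$.

We put $W:=V^k$, $\varphi:=(x,\xi_1,\dots,\xi_{k-1})\colon S^r\to W$ and
\[
\Phi(\varphi;\xi):=\omega_x(\xi_1,\dots,\xi_{k-1},\xi).
\]
The function $\Phi$ is smooth along plots. On an open subset of a Fr\'echet space, this implies that all iterated directional derivatives exist and are jointly continuous \cite[Chapter I]{KrM97}. A \emph{cap} is a closed round ball in $S^r$.

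\begin{lemma}\label{lem:local}
Let $\omega$ be an invariant fusion form. If $\xi$ is supported in the interior of a cap $B$ and $\varphi=\tilde\varphi$ on $B$, then $\Phi(\varphi;\xi)=\Phi(\tilde\varphi;\xi)$.
\end{lemma}

\begin{proof}
By invariance we may assume that $B=\{t_r\ge0\}$. Choose a smooth, odd, non-decreasing self-map $\chi$ of $[-\frac\pi2,\frac\pi2]$ that vanishes near $0$ and is the identity near the end points. Let $\rho_s\colon S^r\to S^r$ replace the latitude $\vartheta$ by $(1-s)\vartheta+s\chi(\vartheta)$. For $0\le s<1$ this is a diffeomorphism. By invariance and continuity, $\Phi$ does not change when all its arguments are composed with $\rho_1$.

We may therefore assume that $\varphi$, $\tilde\varphi$ and $\xi$ sit in direction $r$. Write $\varphi=(a|a')$, $\tilde\varphi=(a|a'')$ and $\xi=(\alpha|0)$, listing the restrictions to the two hemispheres. The triples $(a,a',a'')$ and $(\alpha,0,0)$ define an affine plot of $M_{(1,\dots,1,2)}$. On this plot the equation $\delta_r\omega=0$ reads
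\[
\Phi\big((a'|a'');0\big)-\Phi(\tilde\varphi;\xi)+\Phi(\varphi;\xi)=0 .
\]
The first term vanishes by linearity.
\end{proof}

\begin{lemma}\label{lem:vanish}
An invariant fusion form on $X^{S^r}$ vanishes if its pullback to $(\R^N)^{S^r}$ vanishes for every plot $\R^N\to X$.
\end{lemma}

\begin{proof}
A plot $U\to X^{S^r}$ factors through $M^{S^r}$ for the induced plot $M:=U\times(\R^{r+1}\setminus0)\to X$. So we may assume that $X=M$ is open in a vector space. Consider $\Phi(\varphi;\xi)$. Using a partition of unity, we may assume that $\xi$ is supported in the interior of a cap which $x$ maps into an open ball $Q\subseteq M$. By Lemma \ref{lem:local} we can change $x$ outside this cap so that it takes values in $Q$. Since $Q\cong\R^N$, we get $\Phi(\varphi;\xi)=0$.
\end{proof}

\subsection{The Scaling Argument}

\begin{lemma}\label{lem:scale}
Let $\omega$ be an invariant fusion $k$-form on $V^{S^r}$. Then there is an $r$-form $\Theta$ on $W$, with values in the linear maps from $V$ to the Lie algebra of $A$, such that
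\[
\Phi(\varphi;\xi)=\int_{S^r}\langle\varphi^*\Theta,\xi\rangle .
\]
\end{lemma}

\begin{proof}
Choose an oriented stereographic chart $\R^r\subseteq S^r$. By Lemma \ref{lem:local}, $\Phi(\varphi;\xi)$ is defined for all $\varphi\in C^\infty(\R^r,W)$ and $\xi\in C_c^\infty(\R^r,V)$: one cuts off $\varphi$ outside a large ball. It is invariant under affine maps of positive determinant, since on any ball such a map agrees with a diffeomorphism of $S^r$ that is isotopic to the identity.

Fix $\chi\in C_c^\infty(\R^r)$ with integral one. For $t,\epsilon\in\R^r$ let $a_{t,\epsilon}(y):=(t_i+\epsilon_iy_i)_i$ and
\[
G(t,\epsilon):=\Phi\big(\varphi\circ a_{t,\epsilon};\ \chi\cdot(\xi\circ a_{t,\epsilon})\big).
\]
This function is smooth, also where some $\epsilon_i$ vanish. It has compact support in $t$, locally uniformly in $\epsilon$. If all $\epsilon_i$ are positive, then $G(t,\epsilon)=\Phi(\varphi;(\chi\circ a_{t,\epsilon}^{-1})\cdot\xi)$ by invariance. The integral of $\chi\circ a_{t,\epsilon}^{-1}$ over $t$ is the constant $\epsilon_1\cdots\epsilon_r$. Since $\Phi$ is linear and continuous in $\xi$, we get
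\[
\int G(t,\epsilon)\,\dd t=\epsilon_1\cdots\epsilon_r\,\Phi(\varphi;\xi).
\]
We differentiate once in each $\epsilon_i$ and let $\epsilon\to0$:
\[
\Phi(\varphi;\xi)=\int\partial_{\epsilon_1}\cdots\partial_{\epsilon_r}G(t,0)\,\dd t .
\]
For $B\subseteq\{1,\dots,r\}$ write $\partial_B:=\prod_{i\in B}\partial_i$ and $y^B:=\prod_{i\in B}y_i$. The corresponding $\epsilon$-derivative of $\varphi\circ a_{t,\epsilon}$ at $\epsilon=0$ is the function $y\mapsto y^B\partial_B\varphi(t)$, and likewise for $\xi$. By the chain rule, the integrand is thus a sum of terms that are multilinear in $\partial_{B_0}\xi(t),\partial_{B_1}\varphi(t),\dots,\partial_{B_l}\varphi(t)$. Here $\{1,\dots,r\}$ is the disjoint union of the sets $B_i$, of which only $B_0$ may be empty, and the coefficients are smooth functions of $\varphi(t)$. Integrating by parts, we find
\[
\Phi(\varphi;\xi)=\int\langle E(\varphi),\xi\rangle\,\dd t,\qquad E=\sum_\pi E_\pi,\qquad E_\pi(\varphi)=c_\pi(\varphi)(\partial_{B_1}\varphi,\dots,\partial_{B_l}\varphi).
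\]
The sum runs over the partitions $\pi=\{B_1,\dots,B_l\}$ of $\{1,\dots,r\}$, and $c_\pi$ is a smooth function on $W$ with values in multilinear maps.

Since $\xi$ is arbitrary, invariance gives $E(\varphi\circ L)(0)=\det L\cdot E(\varphi)(0)$ for all linear maps $L$ of positive determinant. Both sides are polynomial in $L$, so this holds for all $L$. Let $L$ be the transposition of two coordinates $i$ and $j$. The derivatives $\partial_B\varphi(0)$ are independent variables, so we can compare the terms belonging to each partition. If $i$ and $j$ lie in the same block of $\pi$, then $L$ fixes all variables of $E_\pi$; hence $E_\pi=-E_\pi=0$. Only the partition into singletons remains, and its coefficient is alternating. This coefficient is the form $\Theta$.

We have proved the formula for $\xi$ supported in the chart. Both sides are invariant and linear in $\xi$, so it holds in general.
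\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:forms}]
We first treat $X=V$. Below we use repeatedly that $\xi_k$ is arbitrary and that the 1-jet of $\varphi$ at a point can be prescribed. Thus, identities between the integrals in Lemma \ref{lem:scale} are pointwise identities. In particular, $\tr$ is injective.

(a) Let $\omega$ be invariant, horizontal and fusion. At a point of $W$ put
\[
S(u;w_1,\dots,w_r):=\langle\Theta(w_1,\dots,w_r),u\rangle,
\]
and let $\pr\colon W\to V$ be the first projection. Horizontality says that $\Phi(\varphi;\dd x(v))=0$ for all vector fields $v$ on $S^r$. Hence $S(\pr\,w_1;w_1,\dots,w_r)=0$, and by polarization
\[
S(\pr\,w;w',w_2,\dots,w_r)=-S(\pr\,w';w,w_2,\dots,w_r).
\]
Taking $w'$ in the kernel of $\pr$, we see that $S$ depends only on the vectors $\pr\,w_i$. It is then alternating in all its $r+1$ arguments. So in oriented coordinates
\[
\omega_x(\xi_1,\dots,\xi_k)=\int S_{(x,\xi_1,\dots,\xi_{k-1})}(\xi_k;\partial_1x,\dots,\partial_rx)\,\dd t .
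\]
The integrand is multilinear in $\xi_1,\dots,\xi_k$ because $\omega$ is. It contains no derivatives of these fields, so it is also alternating in them. Being alternating in its first $k$ and in its last $r+1$ arguments, it is a $(k+r)$-form $H$ on $V$, and $\omega=\tr H$.

(b) Let $\omega$ be a closed, invariant fusion 2-form on $LV$. Lemma \ref{lem:scale} and linearity in the first argument give
\[
\omega_x(\xi,\zeta)=\int_{S^1}\big(a_x(\xi',\zeta)+q_x(\xi,\zeta,x')\big)\,\dd t
\]
with tensors $a$ and $q$ on $V$. Antisymmetry of $\omega$ at constant loops shows that $a$ is symmetric. After an integration by parts, $\dd\eta_g$ has the same shape, with $a=2g$. So $g:=a/2$ is the only symmetric tensor for which $\omega-\dd\eta_g$ vanishes at constant loops.

Subtracting $\dd\eta_g$, we may assume $a=0$. Then $q$ is antisymmetric in its first two arguments. At a constant loop, $\dd\omega=0$ reads
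\[
\int_{S^1}\big(q(\zeta,\upsilon,\xi')+q(\upsilon,\xi,\zeta')+q(\xi,\zeta,\upsilon')\big)\,\dd t=0 .
\]
Taking $\upsilon$ constant and integrating by parts, we see that $q$ is invariant under cyclic permutations. So $q$ is a 3-form $H$, and $\omega=\tr H$.

Now let $X$ be arbitrary. The above gives a form $H$, and in (b) a tensor $g$, on each plot $\R^N\to X$. They are unique, hence compatible with maps of plots, and so they are defined on $X$. By Lemma \ref{lem:vanish}, $\omega=\tr H$ in (a) and $\omega=\dd\eta_g+\tr H$ in (b). Finally, $\tr$ is injective and commutes with $\dd$, so $H$ is closed if and only if $\omega$ is.
\end{proof}

\section{Regression of Flat Gerbes}\label{sec:flat}

The maps \eqref{eq:ev} induce maps $\Sing X_p\to\Map(K_p,\cX)$ into simplicial mapping spaces. We show in Lemma \ref{lem:oka} that they are weak equivalences for all $p\ge\one$. We may therefore replace $X_p$ by
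\[
\mathcal M_p:=\Map(K_p,\cX),
\]
which makes sense for all $p\ge0$. Homotopy colimits over $p$ are taken with respect to the face maps, so their homology is computed by total complexes.

\begin{lemma}\label{lem:hocolim}
The homotopy colimit of $(\mathcal M_p)_{p\ge0}$ is $\cX_{<r}$. Under this identification, the inclusion of the constant maps induces the truncation map $\cX\to\cX_{<r}$.
\end{lemma}

\begin{proof}
Choose $\cX\to\cX_{<r}$ to be a Kan fibration; its fibres are $(r-1)$-connected. The complexes $K_p$ are $(r-1)$-connected, so the inclusion $\cX_{<r}\to\Map(K_p,\cX_{<r})$ of the constant maps is an equivalence. Thus the diagram $(\mathcal M_p)$ lies over $\cX_{<r}$, with homotopy fibres $\Map(K_p,\mathcal Y)$, where $\mathcal Y$ is a fibre of the truncation map. Homotopy colimits commute with homotopy base change. So it suffices to show that the homotopy colimit of $\Map(K_p,\mathcal Y)$ is contractible.

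Let $L$ be a complex of dimension at most $r-1$, possibly empty. Every map $L\to\mathcal Y$ extends over the cone $L*[0]$. Hence $\Map(L*[0],\mathcal Y)\to\Map(L,\mathcal Y)$ is a surjective Kan fibration. Its \v Cech nerve is $q\mapsto\Map(L*[q],\mathcal Y)$, and so the homotopy colimit over $q$ is $\Map(L,\mathcal Y)$. Applying this successively to $p_r,\dots,p_0$, we arrive at $\Map(\emptyset,\mathcal Y)$, which is a point.
\end{proof}

\begin{proposition}\label{prop:flat}
The homotopy fibre of $e^*\colon C^*(X)\to F^{*-r}$ is $C^*(\cX_{<r})$, and it maps to $C^*(X)$ by pullback.
\end{proposition}

\begin{proof}
For a diagram $D=(D_p)_{p\ge0}$ of chain complexes, let $\Tot D$ be the total complex, in which $D_p$ is shifted up by $|p|$. Let $\Tot^0D$ be the subcomplex of the terms with some $p_i=0$, and let $\Tot^+D$ be the quotient. We compare the diagrams
\[
D_p:=C_*(\mathcal M_p)\qquad\text{and}\qquad D'_p:=C^*(K_p,\Z)\otimes C_*(\cX)=\Hom(C_*(K_p),C_*(\cX))
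\]
by means of the natural map $s\colon D\to D'$ with $s(c)(a):=\ev_*(c\times a)$.

We need two complexes in one index $q\ge0$. The constant diagram $\Z$ gives the complex $\Z\xleftarrow{0}\Z\xleftarrow{1}\Z\xleftarrow{0}\cdots$. It has homology $\Z$ in degree zero, and its quotient $q\ge1$ is acyclic. The diagram $q\mapsto\Z^{[q]}$, whose face maps omit a coordinate, gives an acyclic complex; a contraction inserts a zero in front. Its quotient $q\ge1$ therefore has homology $\Z$ in degree one, detected by $(a_0,a_1)\mapsto a_0-a_1$.

\emph{First step.} If some $p_i=0$, then $K_p$ is a cone, and the maps $C_*(\cX)\to D_p\to D_p'$ induced by the constant maps are quasi-isomorphisms. For the constant diagram $\Z$, the complex $\Tot^+$ is acyclic, so $\Tot^0\simeq\Tot\simeq\Z$. Hence
\[
C_*(\cX)\simeq\Tot^0D\simeq\Tot^0D' .
\]
By Lemma \ref{lem:hocolim}, the inclusion $\Tot^0D\to\Tot D$ is the map $C_*(\cX)\to C_*(\cX_{<r})$.

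\emph{Second step.} We have
\[
C^j(K_p,\Z)=\bigoplus_{J\subseteq[r],\ |J|=j+1}\ \bigotimes_{i\in J}\Z^{[p_i]} .
\]
Filter by $j$. Every summand contains a factor $\Z^{[p_i]}$, so $\Tot C^*(K_\bullet,\Z)$ is acyclic. In $\Tot^+$, every summand with $J\neq[r]$ has an acyclic constant factor. The summand $J=[r]$ has homology $\Z$ in degree $(r+1)-r=1$, detected by evaluation on $z$. Thus there are two equivalences from $\Tot^+C^*(K_\bullet,\Z)$ to the group $\Z$ placed in degree one: the connecting map, and evaluation on $z$. They agree up to sign.

\emph{Third step.} By naturality, the connecting map $\Tot^+D\to C_{*-1}(\cX)$ is the composite of $s$ with the connecting map of $D'$. By the second step it is, up to sign, the composite of $s$ with evaluation on $z$. This is $e$. So we have an exact triangle
\[
(\Tot^+D)_{*+1}\xrightarrow{\ \pm e\ }C_*(\cX)\to C_*(\cX_{<r}).
\]
These are bounded below complexes of free groups. Applying $\Hom(-,A)$ turns the first one into $F^{*-r}$ and proves the claim.
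\end{proof}

\section{Proofs of the Theorems}

\subsection{Proof of Theorems \ref{th:A} and \ref{th:B}}

Transgression is a map of short exact sequences of complexes
\[
\begin{array}{ccccc}
C^*(X)&\longrightarrow&\hat C^*_n(X)&\longrightarrow&\Omega^{n+1}_{cl}(X)\\[0.5ex]
\big\downarrow{\scriptstyle e^*}&&\big\downarrow{\scriptstyle\T}&&\big\downarrow{\scriptstyle\tr}\\[0.5ex]
F^{*-r}&\longrightarrow&\hat F^{*-r}&\longrightarrow&Z,
\end{array}
\]
in which the groups on the right are placed in degree $n$. The right vertical map is bijective by Proposition \ref{prop:forms} (a). So $\T$ and $e^*$ have the same homotopy fibre, which is $C^*(\cX_{<r})$ by Proposition \ref{prop:flat}. By \eqref{eq:Fhat}, the associated long exact sequence is the one of Theorem \ref{th:B}; its last term is $H^{n+1}(\hat C^*_n(X))=H^{n+1}(X,A)/I(\Omega^{n+1}_{cl}(X))$.

If $H^j(\cX_{<r},A)=0$ for $r\le j\le n$ and $o$ is injective, the sequence shows that $\T$ is bijective on $\pi_k$ for $0\le k\le n-r$. Conversely, assume that it is. Then the map $H^j(\cX_{<r},A)\to H^j(\hat C^*_n(X))$ is zero for $r\le j\le n$ and injective for $r<j\le n+1$. It is also injective for $j=r$, because $\hat F^*$ vanishes in negative degrees. This proves Theorem \ref{th:B}.

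For $r=1$, the space $\cX_{<1}=\pi_0X$ is discrete and has no cohomology in positive degrees. This proves Theorem \ref{th:A}.\qed

\subsection{Proof of Theorem \ref{th:C}}\label{sec:C}

Let $\cP:=\Map([1]*[0],\cX)$ be the path space. Since $X$ is connected, the end point map $\varepsilon=(\varepsilon_0,\varepsilon_1)\colon\cP\to\cX^2$ is a surjective Kan fibration. Its \v Cech nerve is $q\mapsto\mathcal M_{(1,q)}$. Hence the sequence
\[
0\to C^j(\cX^2)\to C^j(\cP)\to C^j(\mathcal M_{(1,1)})\to C^j(\mathcal M_{(1,2)})\to\cdots
\]
is exact for every $j$. Let $C^j(\varepsilon):=C^j(\cX^2)\oplus C^{j-1}(\cP)$ be the relative complex of $\varepsilon$. By exactness and Lemma \ref{lem:oka}, the map
\begin{equation}\label{eq:descent}
C^*(\varepsilon)\to F_1^{*-1},\qquad(\kappa,w)\mapsto\delta_1w
\end{equation}
is a quasi-isomorphism.

For $h\in C^j(\cX)$, let $w_h\in C^{j-1}(\cP)$ be its slant product with the fundamental chain of the interval $[1]*[0]$. With suitable signs, $h\mapsto(\pr_1^*h-\pr_0^*h,\,w_h)$ is a chain map into $C^*(\varepsilon)$, and its composite with \eqref{eq:descent} is $\pm e^*$.

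The map $\varepsilon$ is equivalent to the diagonal, which has the retraction $\pr_0$. So $(\kappa,w)\mapsto\kappa$ is a quasi-isomorphism from $C^*(\varepsilon)$ to $C^*(\cX^2)/\pr_0^*C^*(\cX)$. By the stable splitting of a product, the latter complex is equivalent to
\[
\pr_1^*\widetilde C^*(\cX)\oplus\widetilde C^*(\cX\wedge\cX),
\]
where $\widetilde C^*$ denotes reduced cochains. Thus $e^*$ is, up to sign, the inclusion of the first summand.

By Proposition \ref{prop:forms} (a), $\tr$ is a bijection from $\Omega^{n+1}_{cl}(X)$ onto the closed horizontal fusion forms. We add these two groups in degree $n$ and truncate. This gives an equivalence
\[
\h_{n-1}\Grb^n(X)\times\mathrm t_{\le n}\widetilde C^*(\cX\wedge\cX)\simeq\Fus^{n-1}(LX),
\]
whose first component is $\T$. If $X$ is $c$-connected, then $\cX\wedge\cX$ is $(2c+1)$-connected. This proves Theorem \ref{th:C}.\qed

\subsection{Proof of Theorem \ref{th:D}}\label{sec:D}

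\paragraph{The bundles $P_b$.}
Choose a cocycle $u\in C^1(\cX,H_1)$ whose value on each loop $\tau$ is its homology class $[\tau]$. A smooth 1-simplex $\Gamma$ in $LX$ has a base point path $\ev_0\circ\Gamma$ and a class $[\Gamma]\in H_1$, which is the class of any of its loops. Put
\[
h_b(\Gamma):=b\big(u(\ev_0\circ\Gamma),[\Gamma]\big).
\]
This is a cocycle. It satisfies $\delta_1h_b=0$, because the loops $\tau_{12},\tau_{23},\tau_{13}$ have the same base point and $[\tau_{12}]+[\tau_{23}]=[\tau_{13}]$. We let $P_b$ be the flat object of $\Fus^1(LX)$ given by $h_b$ and the zero fusion cochain. It depends additively on $b$.

\paragraph{The equivalence.}
We have $\widetilde H^j(\cX\wedge\cX,A)=0$ for $j\le1$ and $\widetilde H^2(\cX\wedge\cX,A)=\Hom(H_1\otimes H_1,A)$. We claim that $P_b$ has the component $\pm b$ in this group. Let $w_0\in C^0(\cP,H_1)$ be the evaluation of $u$ on paths, so that $\delta w_0=\varepsilon_1^*u-\varepsilon_0^*u$. Put
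\[
\kappa:=b\big(\pr_0^*u\cup(\pr_1^*u-\pr_0^*u)\big),\qquad w:=-b(\varepsilon_0^*u\cup w_0).
\]
Then $\varepsilon^*\kappa=\delta w$ and $\delta_1w=\pm h_b$. Modulo $\pr_0^*C^*(\cX)$, the cocycle $\kappa$ is the cross product $b(u\times u)$, which represents $\pm b$. This proves the claim.

By Section \ref{sec:C}, $(\cG,b)\mapsto\T\cG\otimes P_b$ is therefore an equivalence onto $\Fus^1(LX)$. By Proposition \ref{prop:forms}, for every object $P$ of $\Fus^{inv}(LX)$ there is exactly one $g$ such that $P\otimes\mathbf I_{-g}$ has horizontal curvature. Isomorphisms preserve the curvature, and hence $g$. This proves the equivalence and (a).

\paragraph{The symmetrizing condition.}
For a fusion bundle $P$ with connection, define $s_P\colon PX^{[3]}\to A$ as the difference between $R(\lambda(q\otimes q'))$ and $\lambda(Rq'\otimes Rq)$. This function is natural in $X$, additive in $P$, and depends only on the isomorphism class of $P$. If $P$ is given by a cochain $h$ and the zero fusion cochain, then, up to sign,
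\begin{equation}\label{eq:defect}
s_P=h(\Gamma_{13})-h(\Gamma_{12})-h(\Gamma_{23}),
\end{equation}
where $\Gamma_{ij}$ is the half rotation of $\tau_{ij}$.

For $P_b$, the base point of $\Gamma_{ij}$ runs along $\gamma_i$. So \eqref{eq:defect} equals
\[
b\big(u(\gamma_1)-u(\gamma_2),[\tau_{23}]\big)=b([\tau_{12}],[\tau_{23}]).
\]

For $\mathbf I_g$, put $\mathcal E(\gamma):=\int_0^1g(\gamma',\gamma')\,\dd t$. With $S^1=\R/\Z$, the integral of $\eta_g$ over $\Gamma_{ij}$ is $\mathcal E(\gamma_i)+\mathcal E(\gamma_j)$. So \eqref{eq:defect} equals $\exp(\pm2\mathcal E(\gamma_2))$.

For $\T\cG$ we show that the function vanishes. The curvature is horizontal, so it vanishes on the square obtained by rotating a path of loops. Hence $R$ commutes with parallel transport. So does $\lambda$, and therefore $s_{\T\cG}$ is constant along smooth paths in $PX^{[3]}=X_{(1,2)}$. We now use the manifold $O:=O_{(1,2)}$ and the maps $\iota$ and $\varrho$ from the proof of Lemma \ref{lem:oka}. Every $f\in X_{(1,2)}$ is connected by a smooth path to $f\circ\varrho\circ\iota$. This point is the image of $\iota$ under the smooth map $f\circ\varrho\colon O\to X$. That map factors locally through $S^1$, so the pullback of $\cG$ to $O$ is flat. Since $O$ is homotopy equivalent to a graph, $H^2(O,A)=0$ and the pullback is trivial. By naturality, $s_{\T\cG}(f)=0$.

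Altogether, for $P=\T\cG\otimes\mathbf I_g\otimes P_b$ we have
\[
s_P(\gamma_1,\gamma_2,\gamma_3)=\exp(\pm2\mathcal E(\gamma_2))\pm b([\tau_{12}],[\tau_{23}]).
\]
Suppose that this vanishes identically. Taking $\gamma_1=\gamma_2=\gamma_3$ gives $\exp(2\mathcal E(\gamma))=0$ for all paths $\gamma$. In a plot, take $\gamma(t)=x+\epsilon f(t)v$ with a non-constant function $f$ that has sitting instants. Then $\mathcal E(\gamma)=\epsilon^2g_x(v,v)\int f'^2+O(\epsilon^3)$, and so $g=0$. Every pair of homology classes is of the form $([\tau_{12}],[\tau_{23}])$, so $b=0$. This proves (b).

\paragraph{Superficial connections.}
Let $X=M$ be a manifold, and consider a superficial connection. For a curve $c$ in $LM$ and a family $\rho_s$ of diffeomorphisms, the map $(s,u,t)\mapsto c(u)(\rho_s(t))$ has rank at most two. So the boundary of each rectangle in the $(s,u)$-plane can be contracted by a homotopy of rank at most two, and has trivial holonomy. It follows that the curvature is horizontal. In particular it is invariant, and $g=0$.

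We use \cite[Proposition 3.3.1]{Wal16}: an $A$-gerbe with connection over a manifold has trivial holonomy around every map of rank at most one from a closed oriented surface. By Stokes' Theorem, surface holonomy is also invariant under homotopies of rank at most two. Hence $\T\cG$ is superficial, and it remains to decide when $P_b$ is.

The bundle $P_b$ is flat. Its holonomy around a torus is $\pm b(\alpha,\beta)$, where $\alpha,\beta\in H_1$ are the classes of the two circles. The full rotation of a loop $\tau$ is a torus of rank at most one, with holonomy $\pm b([\tau],[\tau])$. So if $P_b$ is superficial, then $b$ is alternating.

Conversely, let $b$ be alternating. The Pontryagin product identifies $\Lambda^2H_1$ with $H_2(K(H_1,1),\Z)$ \cite[Theorem V.6.4]{Bro82}. By the universal coefficient theorem, $b$ comes from a class in $H^2(K(H_1,1),A)$. The pullback of this class to $M$ is a flat gerbe with holonomy $b(\alpha,\beta)$ around each torus. By the quoted proposition, $b(\alpha,\beta)=0$ for tori of rank at most one. This proves (c), and completes the proof of Theorem \ref{th:D}. Corollary \ref{co:C} follows from (b) and (c).\qed

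\begin{remark}\label{re:sharp}
Let $A=\mathrm U(1)$. In Theorem \ref{th:A}, horizontality cannot be weakened to invariance: for $g\ne0$, the bundle $\mathbf I_g$ has two commuting fusion products and invariant curvature, but it is not a transgression.

In Corollary \ref{co:C}, invariance cannot be omitted. Let $B\neq0$ be a 2-form on a manifold $M$, and let $w$ be a non-constant, even, smooth function on $S^1=\R/\Z$. Then
\[
\eta|_\tau(\xi):=\int_{S^1}w(t)B(\tau',\xi)\,\dd t
\]
is a fusion form that vanishes along all paths of rank at most one. So it is a symmetrizing connection on the trivial fusion bundle, and tori of rank at most one have trivial holonomy. But the contraction of $\dd\eta$ with the generator of rotations is, up to sign, given by the same formula with $w'$ in place of $w$. It does not vanish, so this bundle is not a transgression.
\end{remark}

\appendix

\section{Smooth Maps on Joins}

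We use a theorem of Berwick-Evans, Boavida de Brito and Pavlov \cite[Theorem 1.1]{BBP}. Applied to the sheaf $C^\infty(-,X)$, it says that for every smooth manifold $O$ the evaluation map
\[
\Sing(X^O)\to\Map(\Sing O,\cX)
\]
is a weak equivalence.

\begin{lemma}\label{lem:oka}
For $p\ge\one$, the map $\Sing X_p\to\Map(K_p,\cX)$ induced by \eqref{eq:ev} is a weak equivalence.
\end{lemma}

\begin{proof}
Let $O_p$ be the set of real vectors $(t_{i,a})$ that have at most one entry $\ge1$ in each block and at least one entry $>1$. It is an open subset of a vector space. Define $\varrho\colon O_p\to K_p$ by $\varrho(t):=(\theta(t_{i,a}-1))$. Locally, this map factors smoothly through a coordinate sphere. So it induces a smooth map $\varrho^*\colon X_p\to X^{O_p}$.

For $t\in\R^{r+1}\setminus0$ define $\nu(t)>0$ by the equation
\[
\sum_i\theta\big(|t_i|/\nu(t)-1\big)=\tfrac12 .
\]
By the implicit function theorem, $\nu$ is smooth. It is homogeneous of degree one, even in each variable, independent of $t_i$ near $\{t_i=0\}$, and smaller than $\max_i|t_i|$. We evaluate it on vectors representing points of $K_p$ by inserting the sums over the blocks. Choose a smooth function $\psi\colon[0,\infty)\to[0,2]$ that vanishes near $0$ and equals $2$ on $[1,\infty)$. Define $\iota\colon K_p\to O_p$ by $\iota(t):=(\psi(t_{i,a}/\nu(t)))$. On each coordinate sphere this map is smooth and sits in all directions. So it induces a smooth map $\iota^*\colon X^{O_p}\to X_p$.

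The homotopy $(1-s)t+s\,\iota(\varrho(t))$, for $0\le s\le1$, is smooth and stays in $O_p$. Indeed, entries of $t$ smaller than $1$ remain so, and the largest entry of $t$ is moved towards $2$.

The homotopy $(1-s)t/\nu(t)+s\,\varrho(\iota(t))$ on $K_p$ preserves each simplex and is smooth on each coordinate sphere. Near $\{t_i=0\}$, its $i$-th component is small and the other components do not depend on $t_i$. So composition with it preserves the property of sitting in direction $i$.

Hence $\iota^*$ is a smooth homotopy equivalence with inverse $\varrho^*$, and $\Sing\iota^*$ is a weak equivalence. The same homotopies show that $\iota$ is a homotopy equivalence of topological spaces, so the induced map $K_p\to\Sing O_p$ is a weak equivalence. The composite
\[
\Sing(X^{O_p})\xrightarrow{\ \iota^*\ }\Sing X_p\to\Map(K_p,\cX)
\]
is the evaluation map of the quoted theorem, followed by restriction along $K_p\to\Sing O_p$. It is therefore a weak equivalence, and the claim follows.
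\end{proof}

\end{document}
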